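# Stability for the determination of an unknown boundary and corrosion law with a nonlinear boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the detection of an unknown boundary in the nonlinear model of corrosion. We prove that, in every dimension, five suitable electrostatic measurements determine the boundary and all four variable coefficients of the Butler–Volmer law with logarithmic stability, and that four never do. If the law is known, one strong current suffices. For a known linear Robin condition, one positive current suffices under an explicit curvature bound. We also treat completely unknown monotone laws.

## 1 Introduction

We are concerned with the boundary value problem

$$\begin{cases}\Delta u=0, & \text{in }\Omega,\\[2pt] \dfrac{\partial u}{\partial\nu}+f(x,u)=g, & \text{on }\partial\Omega,\end{cases}\tag{1.1}$$

where $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded conductor and $u$ is the potential. The boundary consists of a known part $\Gamma_A$, which carries the applied current $g$, and an unknown corroded part $\Gamma_I$. The function $f$ is the corrosion law. The standard law of electrochemistry is that of Butler and Volmer [15, 19],

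$$f(x,s)=a(x)e^{\alpha(x)s}-b(x)e^{-\beta(x)s}.\tag{1.2}$$

Its four positive coefficients encode the exchange current, the equilibrium potential and the two transfer coefficients. Linearization gives the Robin law $f=\gamma(x)s$.

The inverse problem is to find $\Gamma_I$ and $f$ from the values of $u$ on a piece of $\Gamma_A$, using as few currents as possible.

For the Robin law, one measurement does not in general determine $\Gamma_I$, even when $\gamma$ is a known constant [7, 16]. Bacchelli [6] and Pagani and Pierotti [16] proved that two independent currents, one of them positive, determine $\Gamma_I$ and $\gamma$. Sincich [18] proved logarithmic stability. The recent paper [9] reports the same state of the art. For nonlinear laws, Alessandrini and Sincich [4, 5] recovered $f=f(u)$ on a known boundary, and Rundell [17] studied the joint reconstruction of an obstacle and a nonlinear law. We know of no global uniqueness or stability theorem for an unknown boundary in the nonlinear model.

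We prove logarithmic stability in the following four situations.

**i)** The law has exponential growth and depends on $k$ unknown functions of $x$. Then $k+1$ currents, one of them strong, determine the boundary and these functions, while $k$ currents never do. For (1.2) this means five currents, which may all be multiples of a single one (Theorem 2.2).

**ii)** The law is known. Then one current suffices as soon as the slope of the law exceeds an explicit multiple of the curvature bound. For a Butler–Volmer law this holds for every sufficiently strong positive current. For convex cavities no such condition is needed (Theorem 2.3).

**iii)** The law is $\gamma(x)\varphi(s)$, with $\gamma$ unknown and $\varphi$ strictly convex or concave. Then two ordered currents suffice, and neither has to be strong (Theorem 2.4).

**iv)** The law is an arbitrary monotone function. Then the multiples of one current and one further current suffice, while finitely many currents do not (Theorem 2.5).

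The nonlinearity is thus a help: for a linear law, proportional currents carry no more information than one of them. Our results have limits. The required strength in i) depends on the a-priori data, the boundaries are more regular than in [18], and non-monotone (passivating) laws are not covered.

The paper is arranged as follows. Section 2 contains the hypotheses and the statements. Section 3 deals with the direct problem. Its main point is Lemma 3.3, which quantifies a fact familiar in electrochemistry [15]: under a strong current the corroded surface is nearly an equipotential.

Section 4 deals with the inverse problem. Proposition 4.2 continues the data to the common part of two conductors, following the two-step scheme of [2, 18]. To prove Theorem 2.2 we work at a point where the gap $h$ between the two boundaries is largest. The first $k$ currents show that the coefficients there differ by $O(h)$. Under a current of strength $t$, such a difference changes the potential by at most $Ch(\log t)^C$, whereas crossing the gap changes it by at least $cht$. Hence the gap must be small.

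The other theorems rest on an integral inequality, Proposition 4.4. The vector fields used in Theorems 2.4 and 2.5 are nonlinear substitutes for the quotient of two solutions in [18]. They are related to Martin's identities [14] and to fields of extremals in the calculus of variations.

## 2 The main results

### 2.1 Notations and definitions

Let $d$ be the signed distance from $\partial\Omega$, positive inside, and let $\Omega^\rho=\{d>\rho\}$. We say that $\Omega$ satisfies the *ball condition* with radius $r_0$ if every boundary point is touched by a ball of radius $r_0$ in $\Omega$ and by one in its complement. In this case (see [8]), in $\{|d|<r_0\}$ the nearest boundary point $\pi(x)$ is unique and continuous, $d$ is locally $C^{1,1}$, and

$$\nabla d=-\nu\circ\pi,\qquad \Delta d\ge-\frac{n-1}{r_0-d}\quad\text{a.e.}\tag{2.1}$$

For $0<\rho<r_0$ the set $\{d\ge\rho\}$ is connected, being a retract of $\Omega$ along the normals.

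**Definition 2.1.** *Let $k\ge0$ and let $\Theta\subset\mathbb R^k$ be compact and convex. A function $\varphi\in C^3(\Theta\times\mathbb R)$ with $\varphi_s>0$ is a Tafel family with $k$ parameters if the following hold.*

**i)** *There are $s_0\ge1$ and $c,C>0$ such that, for $s\ge s_0$ and $|\sigma|+l\le3$,*

$$\varphi\ge1,\qquad\varphi_s\ge c\varphi,\qquad|\partial_\theta^\sigma\partial_s^l\varphi|\le Cs^{|\sigma|}\varphi.\tag{2.2}$$

**ii)** *For every $R>1$ there is $C_R$ such that, whenever $|s_l|\le R$ and $s_{l+1}-s_l\ge1/R$,*

$$|\theta-\theta'|\le C_R\max_{1\le l\le k}|\varphi(\theta,s_l)-\varphi(\theta',s_l)|.\tag{2.3}$$

The laws (1.2), with $\theta=(a,b,\alpha,\beta)$ in a compact convex subset of $(0,\infty)^4$, form a Tafel family. Condition (2.2) is clear. For (2.3), recall that a nonzero sum $\sum p_j(s)e^{\lambda_js}$ of real exponential polynomials with $\sum(\deg p_j+1)\le4$ has at most three real zeros. Apply this to a difference of two laws and to a derivative of a law in $\theta$. It follows that $\theta\mapsto(\varphi(\theta,s_l))_{l\le4}$ is an injective immersion, and compactness gives (2.3). If $\alpha$ and $\beta$ are known, the same argument gives a Tafel family with $k=2$.

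### 2.2 Assumptions and a-priori information

**Assumption on the domain**

The domain $\Omega$ has diameter at most $R_0$ and satisfies the ball condition with radius $r_0$. The set $\Gamma_A\subset\partial\Omega$ is relatively open and connected, and $\Gamma_I=\partial\Omega\setminus\Gamma_A$. Measurements are taken on $\Sigma=\partial\Omega\cap B_{r_0}(P_0)\subset\Gamma_A$, where $P_0\in\partial\Omega$. We set

$$\Gamma'=\{y\in\partial\Omega:\operatorname{dist}(y,\Gamma_I)<r_0\}.$$

**Assumption on $f$**

For every $R$, the functions $f,f_s,f_{ss}$ have $C^{0,1}(\partial\Omega\times[-R,R])$ norms at most $\Lambda(R)$. Moreover $f_s\ge0$, $f=0$ on $\Sigma\times\mathbb R$, and $f_s\ge\mu>0$ on $(\partial\Omega\cap B_{r_0}(P))\times\mathbb R$ for some $P\in\partial\Omega$.

**Assumption on the currents**

Currents vanish on $\Gamma'$ and have $C^{0,1}$ norm at most $E$, apart from the factor $t$ in Theorem 2.2. We call $g$ *positive* if $g\ge0$ on $\partial\Omega$ and $g\ge g_0>0$ on $\Sigma$. We write $g\prec\tilde g$ if $\tilde g-g$ is positive.

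The a-priori data are $n,r_0,R_0,\Lambda,\mu,E,g_0$, together with the further quantities named in each theorem. Positive constants $c,C,\eta$ depend only on them.

### 2.3 The main results

Let $(\Omega_i,f_i)$, $i=1,2$, satisfy these assumptions with the same $\Gamma_A$, the same $\Sigma$, and the same normal on $\Gamma_A$. We say that a set of currents *stably determines the boundary* if there are $\varepsilon_0,C,\eta>0$ with the following property. If $0<\varepsilon<\varepsilon_0$ and the solutions $u_1,u_2$ of (1.1) satisfy

$$\|u_1-u_2\|_{L^2(\Sigma)}\le\varepsilon\tag{2.4}$$

for every current in the set, then

$$\delta:=\|d_1-d_2\|_{L^\infty(\mathbb R^n)}\le C|\log\varepsilon|^{-\eta}.\tag{2.5}$$

The number $\delta$ bounds the Hausdorff distance between the domains and that between their boundaries. In particular, equal data give $\Omega_1=\Omega_2$.

**Theorem 2.2.** *Let $\varphi$ be a Tafel family with $k$ parameters. Assume that, within distance $r_0/2$ of each of its points, $\partial\Omega_i$ is a graph with $C^4$ norm at most $M$, and that*

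$$f_i(x,s)=\varphi(\theta_i(x),s)\ \text{ on }\Gamma_i',\qquad \theta_i:\Gamma_i'\to\Theta,\qquad\|\theta_i\|_{C^3}\le M.$$

*Let $g^1\prec\dots\prec g^k$, and let $g$ be positive. There is $t_0$, depending only on the a-priori data, such that for every $t\ge t_0$ the $k+1$ currents $g^1,\dots,g^k,tg$ stably determine the boundary. The constants in (2.5) may depend on $t$.*

In the next two theorems, $\varphi\in C^2(\mathbb R)$ is a known nondecreasing function and $L$ is a number with $\varphi(L)>0$. We require

$$g_0\ge C_0\max_{x}f_i(x,L),\qquad i=1,2,\tag{2.6}$$

where $C_0=C_0(n,r_0,R_0)$ is the constant of Lemma 3.2. If $f_i(\cdot,0)=0$, then (2.6) holds for all small $L>0$, whatever the value of $g_0$.

**Theorem 2.3.** *Let $f_i(x,s)=\varphi(s)$ on $\Gamma_{I,i}$, with $\varphi'\ge\kappa>0$ on $[L,\infty)$, and let (2.6) hold. Assume that either*

**a)** $\kappa r_0>2n-1$, *or*

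**b)** $\Omega_i=\Omega_0\setminus K_i$, *with $K_i\subset\Omega_0$ compact and convex and $\Gamma_A=\partial\Omega_0$.*

*Then one positive current stably determines the boundary.*

For the Robin law $\varphi(s)=\gamma s$, condition a) reads $\gamma r_0>2n-1$. If $\varphi'(s)\to\infty$, condition a) holds for large $L$, hence for every sufficiently strong positive current.

**Theorem 2.4.** *Let $f_i(x,s)=\gamma_i(x)\varphi(s)$ on $\Gamma_{I,i}$, with $\gamma_i\ge\mu$. Assume that $\varphi''$ has no zero in $[L,\infty)$ and that (2.6) holds. If $g$ is positive and $g\prec\tilde g$, then $g$ and $\tilde g$ stably determine the boundary.*

**Theorem 2.5.** *Let $g$ be positive, $0\le\tilde g\le g$, and $\operatorname{osc}_\Sigma(\tilde g/g)\ge\kappa_0>0$. With no further assumption on $f_1,f_2$, the currents $tg$, $0\le t\le1$, and $\tilde g$ stably determine the boundary.*

**Theorem 2.6.** *Under the hypotheses of any of Theorems 2.2–2.5, let (2.4) hold with $\varepsilon<\varepsilon_0$, and let $y_i\in\Gamma_{I,i}$. If $s=u_1(y_1)$ for one of the measured currents, then*

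$$|f_1(y_1,s)-f_2(y_2,s)|\le C\big(|\log\varepsilon|^{-\eta}+|y_1-y_2|^{1/2}\big).\tag{2.7}$$

*The same bound holds for $|\theta_1(y_1)-\theta_2(y_2)|$ in Theorem 2.2, and for $|\gamma_1(y_1)-\gamma_2(y_2)|$ in Theorem 2.4.*

**Remark 2.7** (Optimality). Suppose that the data are smooth and that $\Gamma_I$ has interior points.

**i)** In Theorem 2.2, let $\theta$ take its values in the interior of $\Theta$. Then no $k$ currents determine the boundary. Indeed, by uniqueness for the Cauchy problem, the potentials $u^1,\dots,u^k$ of distinct currents take distinct values on some patch of $\Gamma_I$. Push this patch slightly inward. By (2.3) and the implicit function theorem, the equations $\varphi(\theta',u^l)=-\partial_\nu u^l$ can be solved for $\theta'$ on the new patch. The new conductor has the same data.

The same construction shows that one current does not suffice in Theorem 2.4. In Theorem 2.5, if $f_s>0$ on $\Gamma_I$, it shows that neither a finite set of currents nor the family $\{tg\}$ alone suffices.

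**ii)** Condition a) of Theorem 2.3 is sharp up to the value of the constant. Let $\Phi'(r)=-r^{1-n}$ and $c(R)=R^{1-n}/\gamma-\Phi(R)$. The harmonic function $\Phi(|x|)+c(R)$ satisfies $\partial_\nu u+\gamma u=0$ on $|x|=R$, and $c$ has a strict minimum at $(n-1)/\gamma$. Choose $R_1<R_2$ near this point with $c(R_1)=c(R_2)$. The shells $\{R_1/3<|x|<R_i\}$ have the same data on their inner sphere, for a positive current. Thus uniqueness can fail whenever $\gamma r_0<(n-1)/3$.

## 3 The direct problem

**Lemma 3.1** (Existence and regularity). *Problem (1.1) has a unique solution, and the comparison principle holds. Moreover*

$$\|u\|_{L^\infty}\le C\big(\|g\|_{L^\infty}+\|f(\cdot,0)\|_{L^\infty}\big),\tag{3.1}$$

*where $C$ depends only on $n,r_0,R_0,\mu$. Also, $\|u\|_{C^{1,1/2}(\overline\Omega)}$ is bounded in terms of the a-priori data.*

**Proof.** Comparison follows by testing with the positive part of the difference of a subsolution and a supersolution. Let $q=\mu$ on $\partial\Omega\cap B_{r_0}(P)$ and $q=0$ elsewhere. Let $p\ge0$ be harmonic with $\partial_\nu p+qp=\|g\|_\infty+\|f(\cdot,0)\|_\infty$. Then $p$ is a supersolution, $-p$ is a subsolution, and $p$ obeys (3.1).

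Extend $f$ linearly in $s$ outside $[-\|p\|_\infty,\|p\|_\infty]$ and minimize the convex energy. This gives a solution with $|u|\le p$. Its Neumann datum is bounded, so $u\in C^{0,1/2}$. The datum is then Hölder continuous, so $u\in C^{1,1/2}$; see [13]. □

**Lemma 3.2** (Lower bound on $u$). *There are $C_0,c_0>0$, depending only on $n,r_0,R_0$, such that the following holds. If $g$ is positive and $g_0\ge C_0\max_xf(x,L)$, then*

$$u\ge L+c_0g_0\,d\quad\text{in }\Omega.\tag{3.2}$$

*In particular, if $g\prec\tilde g$, the corresponding solutions satisfy $\tilde u-u\ge c$.*

**Proof.** Let $p_0$ be harmonic, with boundary values given by a fixed cutoff function supported in $B_{r_0}(P_0)$. Then $|\nabla p_0|\le C_1$. The Harnack inequality and Hopf's barrier give $p_0\ge c_1d$. Hence $p_0=0$ and $\partial_\nu p_0\le-c_1$ on $\partial\Omega\setminus\Sigma$. With $C_0=C_1/c_1$, the function $L+g_0p_0/C_1$ is a subsolution, which proves (3.2).

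The difference $\tilde u-u$ solves (1.1) with current $\tilde g-g$ and law $q(x)s$, where

$$q=\int_0^1f_s\big(x,u+\tau(\tilde u-u)\big)\,d\tau.\tag{3.3}$$

This law satisfies our assumptions. Apply (3.2) to it with $L=g_0/(C_0\max q)$. □

In the next lemma and in the proof of Theorem 2.2, we write $A\lesssim B$ for $A\le C(\log t)^CB$. There the constants $c,C$ do not depend on $t$.

**Lemma 3.3** (Strong currents). *Let $(\Omega,f)$ be as in Theorem 2.2, and let $u$ correspond to the current $tg$. For $t$ large, $u\ge ct\,d$ in $\Omega$, and for every $y_0\in\Gamma_I$*

$$u(y_0)\le C\log t,\qquad ct\le-\partial_\nu u(y_0)\le Ct,\tag{3.4}$$

$$|D^2u(y_0-s\nu(y_0))|\lesssim t\quad\text{for }0\le s\le r_0/16.\tag{3.5}$$

**Proof.** Lemma 3.2 with $L=0$ and (3.1) give $ct\,d\le u\le Ct$.

*Step 1: a logarithmic bound on the boundary.* For $y\in\partial\Omega$ set

$$b_y(x)=(r_0/2)^{-n}-|x-y-\tfrac{r_0}2\nu(y)|^{-n}.$$

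This function is superharmonic. By the ball condition, on $\overline\Omega$ it satisfies

$$c|x-y|^2\le b_y\le C|x-y|,\qquad|\nabla b_y|\le C.$$

Let $y\in\partial\Omega\cap B_{3r_0/4}(y_0)$. For a large constant $K$ and large $t$, the function $K\log t+Ktb_y$ exceeds $u$ on $\Omega\cap\partial B_{r_0/4}(y)$. It is a supersolution in $\Omega\cap B_{r_0/4}(y)$, because $\varphi(\theta,K\log t)\ge t^2$ by (2.2). Hence $u(y)\le K\log t$.

*Step 2: an approximate solution.* Let $H$ denote harmonic extension from $\partial\Omega$. Take a cutoff function $\zeta$ supported in $B_{3r_0/4}(y_0)$ and equal to $1$ on $B_{r_0/2}(y_0)$. Write

$$u=v+tp,\qquad v=H[\zeta u].$$

Then $0\le v\le K\log t$ and $0\le p\le C$, and $p=0$ on $\partial\Omega\cap B_{r_0/2}(y_0)$. Since $p\ge cd-Kt^{-1}\log t$, the Harnack inequality and Hopf's barrier give $p\ge cd$, with a smaller $c$. By Schauder estimates, $p$ is bounded in $C^{3,1/2}(\overline\Omega\cap B_{r_0/3}(y_0))$. So on that part of the boundary $m=-\partial_\nu p$ is bounded in $C^{2,1/2}$, and $c\le m\le C$.

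For large $j$, define $\psi(\theta,j)$ by $\varphi(\theta,\psi)=j$. Differentiate the identity $\log\varphi(\theta,\psi)=\log j$ and use (2.2). For $ct\le j\le Ct$, this shows that

$$\psi\text{ and its derivatives up to order 3 in }(\theta,\log j)\text{ are }\lesssim1.\tag{3.6}$$

Take a cutoff function $\zeta'$ supported in $B_{r_0/3}(y_0)$ and equal to $1$ on $B_{r_0/4}(y_0)$. Set

$$\bar v=H[\zeta'\psi(\theta,tm)],\qquad w=v-\bar v.$$

Then $\|\bar v\|_{C^{2,1/2}(\overline\Omega)}\lesssim1$ and $|w|\lesssim1$. On $\partial\Omega\cap B_{r_0/4}(y_0)$ we have $u=\bar v+w$ and $\varphi(\theta,\bar v)=tm$. Therefore

$$\partial_\nu w+qw=-\partial_\nu\bar v,\qquad q=\int_0^1\varphi_s(\theta,\bar v+\tau w)\,d\tau.\tag{3.7}$$

By (2.2), $\varphi_s(\theta,s)\ge ct$ for $|s-\bar v|\le1$. Since $\varphi_s>0$ and $|w|\lesssim1$, it follows that $t\lesssim q$.

Now take $\ell_1,\ell_2$ to be suitable powers of $\log t$, chosen in this order. Then $\ell_1(b_{y_0}+\ell_2/t)$ is a supersolution of the problems satisfied by $w$ and $-w$ in $\Omega\cap B_{r_0/4}(y_0)$, and it exceeds $|w|$ on $\Omega\cap\partial B_{r_0/4}(y_0)$. Hence in that set

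$$|w(x)|\lesssim|x-y_0|+t^{-1}.\tag{3.8}$$

*Step 3: derivatives.* For $1/t\le s\le r_0/16$, interior estimates and (3.8) give $|D^2w(y_0-s\nu)|\lesssim t$.

Nearer to the boundary, put $\hat w(\xi)=w(y_0+\xi/t)$ for $|\xi|<4$. Then $|\hat w|\lesssim1/t$, and (3.7) becomes

$$\partial_\nu\hat w=-\hat q(\xi,\hat w)\,\hat w+\hat r,\qquad\|\hat r\|_{C^{1,1/2}}\lesssim1/t.$$

By (2.2), $\hat q$ is bounded in $C^2$ for $|\hat w|\le1$, uniformly in $t$. Apply the local estimates for the Neumann problem [12, 13] successively in $C^{0,1/2}$, $C^{1,1/2}$ and $C^{2,1/2}$, on shrinking balls. They give $\|\hat w\|_{C^{2,1/2}}\lesssim1/t$ for $|\xi|\le1$. Thus $|\nabla w|\lesssim1$ and $|D^2w|\lesssim t$ in $\Omega\cap B_{1/t}(y_0)$.

Since $u=tp+\bar v+w$, the estimates (3.4) and (3.5) follow. □

## 4 The inverse problem

The ball of radius $r_0$ centered at $x_0=P_0-r_0\nu(P_0)$ lies in both domains. For $0<\rho<r_0/8$, let $G_\rho$ be the connected component of $\Omega_1^\rho\cap\Omega_2^\rho$ containing $x_0$. Set

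$$\omega=\rho^{1/2}+\sup\ \max_{\overline{G_\rho}}\big(|u_1-u_2|+|\nabla u_1-\nabla u_2|\big),$$

where the supremum is taken over the measured currents.

**Lemma 4.1** (Distance between the domains).

**i)** *Let $0<r<r_0$. If neither $\Omega_1\setminus\overline{\Omega_2}$ nor $\Omega_2\setminus\overline{\Omega_1}$ contains a ball of radius $r$, then $\delta\le4r$.*

**ii)** *There is $\delta_0>0$ such that, if $\delta\le\delta_0$, then $|\nabla d_1-\nabla d_2|\le C\delta^{1/2}\le\frac12$ in $\{|d_1|\le r_0/2\}$.*

**Proof.** If $d_2(x)\le0$, there is a point $x'$ within distance $r$ of $x$ with $d_2(x')\le-r$. By hypothesis $d_1(x')<r$, so $d_1(x)<2r$. In the same way, $d_1(x)\ge0$ implies $d_2(x)>-2r$.

This gives $d_1-d_2\le4r$ where $d_1\ge0\ge d_2$. If $d_2(x)>0$, apply the first implication at a nearest point of $\partial\Omega_2$ to get $d_1(x)\le d_2(x)+2r$. If $d_1(x)<0$, apply the second at a nearest point of $\partial\Omega_1$ to get the same bound. Exchanging the indices proves i).

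Part ii) follows by interpolation between the $L^\infty$ and $C^{1,1}$ bounds on $d_1-d_2$. □

**Proposition 4.2** (Continuation from Cauchy data). *Let (2.4) hold with $\varepsilon$ small. One can choose $\rho$ so that $\omega\le C(\log|\log\varepsilon|)^{-\eta}$. If $\delta\le\delta_0$, then $G_\rho=\Omega_1^\rho\cap\Omega_2^\rho$, and one can choose $\rho$ so that $\omega\le C|\log\varepsilon|^{-\eta}$.*

**Proof.** The function $w=u_1-u_2$ is harmonic and bounded in $C^1$, and $\partial_\nu w=0$ on $\Sigma$. We use the local Hölder stability of the Cauchy problem [3, Theorem 1.7]: a bounded harmonic function with Cauchy data of size $\varepsilon$ on a Lipschitz boundary piece is $O(\varepsilon^c)$ on a fixed interior ball. It gives $|w|\le C\varepsilon^c$ in $B_{r_0/2}(x_0)$.

The three spheres inequality [3] states that

$$\sup_{B_{2r}}|w|\le C\big(\sup_{B_r}|w|\big)^\tau\big(\sup_{B_{4r}}|w|\big)^{1-\tau},\qquad\tau=\tau(n)\in(0,1).$$

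Along a chain of $N$ balls it yields the bound $C\varepsilon^{c\tau^N}$.

Every point of $\overline{G_\rho}$ is reached from $x_0$ by a chain of $N\le C\rho^{-n}$ balls of radius $\rho/4$ with centers in $\overline{G_\rho}$. With interior gradient estimates, we get

$$\omega\le\rho^{1/2}+C\rho^{-1}\varepsilon^{c\tau^N}.$$

The choice $\rho=(\log|\log\varepsilon|)^{-1/(2n)}$ proves the first claim.

Now let $\delta\le\delta_0$, where we may assume $\delta_0\le r_0/8$. Let $x\in\Omega_1^\rho\cap\Omega_2^\rho$ with $d_1(x)<r_0/2$. Follow the segment $x+s\nabla d_1(x)$ until $d_1=r_0/2$. By Lemma 4.1, along this segment $\min(d_1,d_2)\ge\rho+s/2$. The set $\{d_1\ge r_0/2\}$ is connected, and $d_2\ge r_0/4$ on it. Hence $x\in G_\rho$.

Moreover, balls of geometrically varying radii along the segment give a chain with $N\le C\log(r_0/\rho)$. Thus $\tau^N\ge c\rho^K$ for some $K$, and we take $\rho=|\log\varepsilon|^{-1/(2K)}$. □

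It is therefore enough, in each of Theorems 2.2–2.5, to prove that

$$\delta\le C\omega^{\eta}\quad\text{whenever }\omega\text{ is small}.\tag{4.1}$$

Indeed, the first bound of Proposition 4.2 then gives $\delta\le\delta_0$, and the second gives (2.5).

We set

$$D_\rho=\Omega_1^\rho\setminus\overline{G_\rho},\qquad S_1=\partial D_\rho\cap\partial\Omega_1^\rho,\qquad S_2=\partial G_\rho\cap\Omega_1^\rho.$$

Then $\partial D_\rho\subset S_1\cup S_2$.

**Lemma 4.3** (The boundary of $D_\rho$). *If $x\in S_i$, then $d_i(x)=\rho$ and $\pi_i(x)\in\Gamma_{I,i}$. For every measured current,*

$$\big|\nabla u_1(x)\cdot\nabla d_i(x)-f_i(\pi_i(x),u_1(x))\big|\le C\omega.\tag{4.2}$$

**Proof.** Let $x\in S_2$. Then $d_2(x)=\rho<d_1(x)$. So $\pi_2(x)\notin\partial\Omega_1$, and in particular $\pi_2(x)\notin\Gamma_A$.

Next, by the ball condition, $d_1=d_2=s$ at every point $y-s\nu(y)$ with $y\in\Gamma_A$ and $\rho<s<r_0$. These points form a connected set whose closure contains $x_0$, so they lie in $G_\rho$. Suppose $d_1(x)=\rho$ and $\pi_1(x)\in\Gamma_A$. Then all points of $\Omega_1^\rho$ near $x$ are of this form, and so $x\notin\overline{D_\rho}$. This proves the assertion for $S_1$.

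For $x\in S_i$, the boundary condition at $\pi_i(x)$ and Lemma 3.1 give (4.2) with $u_i$ in place of $u_1$. On $S_2\subset\overline{G_\rho}$ we may replace $u_2$ by $u_1$ at a cost $C\omega$. □

**Proposition 4.4** (Integral inequality). *Let $X$ be a Lipschitz vector field near $\overline{D_\rho}$. Suppose that $\operatorname{div}X\le-Q$ a.e. in $D_\rho$, and that*

$$X\cdot\nabla d_1\le C\omega\ \text{ on }S_1,\qquad X\cdot\nabla d_2\ge-C\omega\ \text{ on }S_2.$$

*Then $\int_{D_\rho}Q\le C'\omega$.*

**Proof.** The boundary of $D_\rho$ lies in the two $C^{1,1}$ hypersurfaces $\{d_i=\rho\}$, whose areas are bounded. So $D_\rho$ has finite perimeter, and the Gauss–Green formula holds on its reduced boundary [10].

Since $D_\rho\subset\Omega_1^\rho$, the outer normal at reduced boundary points in $S_1$ is $-\nabla d_1$. Near a point of $S_2$ we have $G_\rho=\{d_2>\rho\}$ and $D_\rho=\{d_2<\rho\}$, so the outer normal there is $\nabla d_2$. Hence $\int_{D_\rho}\operatorname{div}X\ge-C'\omega$. □

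We shall also use the following immediate fact:

$$B_r(x)\subset\Omega_1\setminus\overline{\Omega_2}\ \text{ and }\ r\ge2\rho\quad\Longrightarrow\quad B_{r/2}(x)\subset D_\rho.\tag{4.3}$$

**Proof of Theorem 2.2.** Write $u_i^l$ for the potentials of $g^l$, and $u_i$ for those of $tg$. Constants that may depend on $t$ are denoted by $C_t$. We assume $\omega\le t^{-1/2}$, so that $\rho\le1/t$.

*Step 1: the boundaries are close.* Let $x\in S_2$. By Lemma 4.3, $x$ lies at depth $\rho\le1/t$ on a normal to $\Gamma_{I,2}$. Lemma 3.3, applied to both conductors, gives

$$ct\,d_1(x)\le u_1(x)\le u_2(x)+1\le C\log t.$$

Thus $d_1<\rho_*:=Ct^{-1}\log t$ on $S_2$. For large $t$ we have $\rho<\rho_*<r_0$. The connected set $\{d_1\ge\rho_*\}$ contains $x_0$ and does not meet $\partial G_\rho$. Hence it lies in $G_\rho\subset\Omega_2$. The same holds with the indices exchanged. Therefore

$$h:=\max\Big\{\max_{\mathbb R^n\setminus\Omega_2}d_1,\ \max_{\mathbb R^n\setminus\Omega_1}d_2\Big\}\le\rho_*.$$

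By Lemma 4.1, $\delta\le4h$. In particular $\delta\le\delta_0$ for large $t$.

*Step 2: the largest gap.* We may assume that $h>0$, and that $h=d_1(y_2)$ with $y_2\notin\Omega_2$. Since $y_2$ maximizes $d_1$ on $\{d_2\le0\}$, it lies on $\partial\Omega_2$, and

$$\nabla d_1(y_2)=\nabla d_2(y_2)=:-\nu.$$

The point $y_1=y_2+h\nu$ lies on $\partial\Omega_1$, and the outer normal there is also $\nu$. Neither point lies on both boundaries, so $y_i\in\Gamma_{I,i}$.

By Proposition 4.2, $y_2-2\rho\nu\in G_\rho$. Hence, by Lemma 3.1, for each of the $k+1$ currents the two potentials and their gradients differ at $y_2$ by at most $C_t\omega$. From now on write $\theta_i=\theta_i(y_i)$.

*Step 3: the first $k$ currents.* By Schauder estimates, the potentials $u_1^l$ are bounded in $C^2$ near $\Gamma_{I,1}$, independently of $t$. So the Cauchy data of $u_1^l$ at $y_1$ and of $u_2^l$ at $y_2$ differ by at most $Ch+C_t\omega$. With $s_l=u_1^l(y_1)$, the boundary conditions give

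$$|\varphi(\theta_1,s_l)-\varphi(\theta_2,s_l)|\le Ch+C_t\omega,\qquad l=1,\dots,k.$$

The numbers $s_l$ are bounded, and $s_{l+1}-s_l\ge c$ by Lemma 3.2. Hence (2.3) yields

$$|\theta_1-\theta_2|\le Ch+C_t\omega.\tag{4.4}$$

*Step 4: the strong current.* Let $j_i=-\partial_\nu u_i(y_i)$. By Lemma 3.3, $ct\le j_i\le Ct$, and the boundary condition reads $u_i(y_i)=\psi(\theta_i,j_i)$. Expand $u_1$ along the segment from $y_1$ to $y_2$ and use (3.5):

$$u_2(y_2)-u_1(y_1)\ge hj_1-C(\log t)^Cth^2-C_t\omega,$$

$$|j_2-j_1|\le C(\log t)^Cth+C_t\omega.$$

Since $h\le\rho_*$, for large $t$ the first inequality gives

$$u_2(y_2)-u_1(y_1)\ge\tfrac c2\,th-C_t\omega.$$

On the other hand, (3.6), (4.4) and the second inequality give

$$u_2(y_2)-u_1(y_1)\le C(\log t)^C\big(|\theta_2-\theta_1|+t^{-1}|j_2-j_1|\big)\le C(\log t)^Ch+C_t\omega.$$

Choose $t_0$ so that $ct/4\ge C(\log t)^C$ for $t\ge t_0$. Then $h\le C_t\omega$, and (4.1) follows. □

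**Proof of Theorem 2.3.** Write $u=u_1$. By Lemma 3.2, $u\ge L$.

In case a) we first locate $D_\rho$. At a point of $S_2$, combine (4.2) with the gradient estimate for the nonnegative harmonic function $u-L$:

$$\varphi(L)+\kappa(u-L)-C\omega\le|\nabla u|\le\frac{n(u-L)}{d_1}.$$

For small $\omega$ this forces $d_1<n/\kappa$ on $S_2$. As in Step 1 above, it follows that $\{d_1\ge n/\kappa\}\subset G_\rho$. Put $\sigma=d_1$. By (2.1) and condition a), a.e. in $D_\rho$,

$$\kappa+\Delta\sigma\ge\kappa-\frac{n-1}{r_0-n/\kappa}=:c_2>0.$$

In case b) put $\sigma=\operatorname{dist}(\cdot,K_1)$. This function is convex, so $\kappa+\Delta\sigma\ge\kappa=:c_2$. In both cases $|\nabla\sigma|=1$, and $\nabla\sigma=\nabla d_1$ on $S_1$.

Let $F(s)=\int_L^s d\tau/\varphi(\tau)$ and $z=F(u)-\sigma$. Since $u$ is harmonic,

$$\Delta F(u)=-\varphi'(u)\,|\nabla F(u)|^2.\tag{4.5}$$

Therefore

$$\Delta z=-\varphi'(u)|\nabla z+\nabla\sigma|^2-\Delta\sigma\le C|\nabla z|-c_2.$$

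For a large constant $B$, the field $X=e^{-Bz}\nabla z$ satisfies

$$\operatorname{div}X\le e^{-Bz}\big(-B|\nabla z|^2+C|\nabla z|-c_2\big)\le-c.$$

By (4.2), $\nabla F(u)\cdot\nabla d_i=1+O(\omega)$ on $S_i$. Hence $\nabla z\cdot\nabla d_1=O(\omega)$ on $S_1$, while on $S_2$

$$\nabla z\cdot\nabla d_2=1-\nabla\sigma\cdot\nabla d_2+O(\omega)\ge-C\omega.$$

Proposition 4.4 gives $|D_\rho|\le C\omega$. By (4.3), every ball in $\Omega_1\setminus\overline{\Omega_2}$ has radius at most $C\omega^{1/n}$. Exchanging the indices and using Lemma 4.1, we obtain (4.1). □

**Proof of Theorem 2.4.** Let $u,\tilde u$ be the potentials in $\Omega_1$. By Lemma 3.2, $u\ge L$ and $\tilde u-u\ge c$. With $F$ as above, put

$$V=\nabla F(u),\qquad z=\pm\big(F(\tilde u)-F(u)\big),$$

where $\pm$ is the sign of $\varphi''$. By (4.5),

$$\Delta z=\mp\varphi'(\tilde u)|V\pm\nabla z|^2\pm\varphi'(u)|V|^2\le C|\nabla z|^2-c|V|^2,$$

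because $\pm(\varphi'(\tilde u)-\varphi'(u))\ge c$.

On $S_i$, by (4.2), both $V\cdot\nabla d_i$ and $\nabla F(\tilde u)\cdot\nabla d_i$ equal $\gamma_i\circ\pi_i+O(\omega)$. Thus $\nabla z\cdot\nabla d_i=O(\omega)$ there. Proposition 4.4, with $X=e^{-Bz}\nabla z$ and $B$ large, gives

$$\int_{D_\rho}|V|^2\le C\omega.$$

For small $\omega$ we also have $|V|\ge\mu/2$ on $\partial D_\rho$. By Lemma 3.1, $|V|\ge\mu/4$ within a fixed distance $2r_1$ of $\partial D_\rho$. If $D_\rho$ contains a ball of radius $r\le r_1$, it contains a ball of the same radius that touches $\partial D_\rho$. Hence $r^n\le C\omega$, and we conclude as in the previous proof. □

**Proof of Theorem 2.5.** Let $u_t$ and $\tilde u$ be the potentials in $\Omega_1$ for the currents $tg$ and $\tilde g$.

*Step 1: an integral estimate.* By the implicit function theorem in $C(\partial\Omega_1)$, the map $t\mapsto u_t\in C(\overline{\Omega_1})$ is of class $C^2$. Its derivatives are harmonic and satisfy

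$$\partial_\nu\dot u+f_{1,s}\,\dot u=g,\qquad\partial_\nu\ddot u+f_{1,s}\,\ddot u=-f_{1,ss}\,\dot u^2.$$

Lemmas 3.1 and 3.2 give $c\le\dot u\le C$ and $|\ddot u|\le C$. By comparison, $u_0\le\tilde u\le u_1$. So there is a unique $C^2$ function $T:\Omega_1\to[0,1]$ with

$$u_{T(x)}(x)=\tilde u(x).$$

Below, $u_t$ and its derivatives are evaluated at $t=T(x)$ after differentiation. Set

$$Y=\nabla\tilde u-\nabla u_t=\dot u\,\nabla T.$$

Then $\operatorname{div}Y=-\nabla\dot u\cdot\nabla T$, and hence $\operatorname{div}(\dot uY)=\dot u\ddot u|\nabla T|^2$. For large $B$, the field $X=e^{-BT}\dot uY$ satisfies

$$\operatorname{div}X=e^{-BT}\dot u(\ddot u-B\dot u)|\nabla T|^2\le-c|\nabla T|^2.$$

At a point $x\in S_i$, apply (4.2) to $\tilde u$ and to $u_{T(x)}$. These two potentials have the same value at $x$, so the terms containing $f_i$ cancel, and $Y\cdot\nabla d_i=O(\omega)$. Proposition 4.4 gives

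$$\int_{D_\rho}|\nabla T|^2\le C\omega.\tag{4.6}$$

*Step 2: a lower bound on small balls.* Let $B_r(x)\subset\Omega_1\setminus\overline{\Omega_2}$ with $r\ge2\rho$. Let $\bar t$ be the mean of $T$ on $B_{r/2}(x)$, and put $w=\tilde u-u_{\bar t}$. Then $|w|\le C|T-\bar t|$. By (4.3), (4.6) and the Poincaré inequality,

$$\int_{B_{r/2}(x)}w^2\le C\omega.\tag{4.7}$$

The harmonic function $w$ satisfies $\partial_\nu w+qw=\tilde g-\bar tg$, with $q$ as in (3.3). At some point of $\Sigma$ we have $|\partial_\nu w|\ge\kappa_0g_0/3$. By the $C^{1,1/2}$ bound, $|w|\ge c$ at a point of fixed depth in $\Omega_1$. The three spheres inequality then bounds $\sup|w|$ from below on every interior ball of fixed size.

We use the following consequence of the doubling inequality of Garofalo and Lin [11]. Let $\operatorname{div}(A\nabla\lambda)=0$ in $B_2$, with $A$ symmetric, uniformly elliptic and Lipschitz. If $|\lambda|\le1$ and $\sup_{B_1}|\lambda|\ge c_3$, then

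$$\int_{B_s(\xi)}\lambda^2\ge cs^K\qquad(\xi\in B_1,\ 0<s\le1/2),$$

where $c$ and $K$ depend only on $n$, $c_3$ and the bounds on $A$.

If $d_1(x)$ is bounded from below, this applies directly to $w$. Otherwise $\pi_1(x)\in\Gamma_{I,1}$, because $x\notin\Omega_2$. In that case let $p$ be harmonic with $\partial_\nu p+qp=g$, so that $c\le p\le C$ and $p$ is Lipschitz. As in [18], the quotient $\lambda=w/p$ solves $\operatorname{div}(p^2\nabla\lambda)=0$, with $\partial_\nu\lambda=0$ on $\Gamma_1'$.

Near $\pi_1(x)$ write the boundary as a graph $(y',\phi(y'))$. Flatten it by the map

$$(y',y_n)\mapsto(y',\phi(y'))-y_n\,(\chi_{y_n}*\nu)(y'),$$

where $\chi_{y_n}$ is a mollifier at scale $y_n$; compare [1]. This map is $C^{1,1}$, and on $\{y_n=0\}$ its differential sends $e_n$ to $-\nu$. The transformed coefficient matrix is therefore Lipschitz, and its entries $A_{jn}$, $j<n$, vanish on $\{y_n=0\}$. The even reflection of $\lambda$ then solves an equation with Lipschitz coefficients, and the quoted estimate applies again.

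In both cases, (4.7) gives $r^K\le C\omega$. Exchanging the indices and using Lemma 4.1, we obtain (4.1). □

**Proof of Theorem 2.6.** We may assume that $|y_1-y_2|$ is small. Choose $\rho$ as in the second part of Proposition 4.2. The point

$$x=y_1-(\delta+2\rho)\nu_1(y_1)$$

belongs to $G_\rho$, and it lies within distance $|y_1-y_2|+\delta+2\rho$ of both $y_1$ and $y_2$. By Lemma 4.1,

$$|\nu_1(y_1)-\nu_2(y_2)|\le C\big(\delta^{1/2}+|y_1-y_2|\big).$$

Comparing both potentials with their values at $x$, and using Lemma 3.1, we get

$$|u_1(y_1)-u_2(y_2)|+|\partial_\nu u_1(y_1)-\partial_\nu u_2(y_2)|\le C\big(\omega+\delta^{1/2}+|y_1-y_2|^{1/2}\big).$$

The boundary conditions and (2.5) now give (2.7). In Theorem 2.2, apply (2.7) to $g^1,\dots,g^k$ and use (2.3). In Theorem 2.4, divide (2.7) by $\varphi(s)\ge\varphi(L)$. □
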